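\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4}

\swapnumbers
\theoremstyle{definition}
  \newtheorem{Definition}{Definition}
\theoremstyle{plain}
  \newtheorem{Theorem}[Definition]{Theorem}
  \newtheorem{Proposition}[Definition]{Proposition}
  \newtheorem{Lemma}[Definition]{Lemma}

\let\le\leqslant
\let\ge\geqslant

\newcommand*\id{\mathrm{id}}
\newcommand*\ZZ{\mathbb{Z}}
\newcommand*\RR{\mathbb{R}}
\newcommand*\GL{\mathbf{GL}}
\newcommand*\SL{\mathbf{SL}}
\newcommand*\G{\mathbf{G}}
\newcommand*\g{\mathfrak{g}}
\newcommand*\gp{\mathfrak{p}}
\newcommand*\Q{\mathcal{Q}}
\newcommand*\smz{\setminus\{0\}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\diag{diag}

\begin{document}

\title{A short proof of the characterization\\ of extreme forms in Voronoi spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

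\maketitle

\begin{abstract}
Pache has extended Voronoi's theorem on extreme quadratic forms
to orbits of closed selfadjoint linear groups, which he calls Voronoi spaces.
In such a space, a form is strictly extreme exactly when it is perfect and eutactic,
and it is extreme exactly when some nonempty set of its minimal vectors
is weakly perfect and eutactic.

We give a short proof of both statements.
The required set of minimal vectors is obtained in one step,
as the set fixed by a suitably chosen element of the group.
The proof uses no structure theory of Lie groups,
no explicit estimate and no induction.
\end{abstract}

To a positive definite quadratic form $Q$ of determinant~$1$ on $\RR^n$,
the \emph{Hermite function} assigns the number
\begin{equation*}
  \gamma(Q) = \min_{z\in\ZZ^n\smz} Q(z).
\end{equation*}
Its local maxima, the \emph{extreme} forms, describe the locally densest
lattice packings of balls.
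Voronoi (1908) \cite{Voronoi} recognized them by two linear conditions
on their minimal vectors, perfection and eutaxy.

Analogous theorems have since been found for
a lattice paired with its dual (Berg\'e, Martinet, 1989 \cite{DualExtreme}),
for orbits of lattices under a Lie group (Berg\'e, Martinet, 1995 \cite{LatticeFamily}),
for the Rankin function (Coulangeon, 1996 \cite{CoulangeonkExtreme}),
and for Humbert forms (Coulangeon, 2001 \cite{CoulangeonHumbert}).
Pache (2008) \cite{Pache} gathered these situations in the notion of
\emph{Voronoi space}, where the forms run through an orbit of a closed
selfadjoint linear group.
A local maximum need no longer be strict, and his main theorem
\cite[Theorem~18]{Pache} has accordingly two parts:
a form is strictly extreme if and only if it is perfect and eutactic,
and it is extreme if and only if some nonempty set of its minimal vectors
is weakly perfect and eutactic.

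His proof has three stages.
The Cartan decomposition is first extended to groups which may be
neither semisimple nor connected, in order to parametrize the forms.
Sufficiency is then derived from an explicit estimate of second order,
once for each part, the second time with a quotient norm.
Finally, the weakly perfect and eutactic subset is found by induction
on the number of minimal vectors. Each step replaces the form by a neighboring
extreme form, so that the conclusion has to be carried back
by comparing the adjunctions of two different forms.

\medskip

Our purpose is to prove the same theorem without these devices.
The main idea is to make a minimal choice in the group.
Among the elements near the identity which either fix or lengthen each minimal vector,
we take one which fixes as few of them as possible;
\emph{the minimal vectors it fixes form the required subset}.
Indeed, if this element is followed by a small deformation,
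the lengthened vectors stay lengthened,
while the fixed vectors are moved as if the element were not there.
Thus the form is never changed and nothing has to be carried back.
The text has two sections:

\begin{itemize}
  \item In Section~\ref{sectSpaces}, we recall the definition of a Voronoi space
    and the one fact on Lie groups that we use, the closed subgroup theorem;
  \item In Section~\ref{sectCharacterization}, we prove the characterization
    (Theorem~\ref{thmVoronoi}). We also observe that the subset we construct
    is the largest possible one (Proposition~\ref{propLargest}).
\end{itemize}
No result of \cite{Pache} is assumed.
Its results on designs and on the Epstein zeta function are not reconsidered here.

Several ingredients are not new.
The definitions, and the reformulation in Lemma~\ref{lemAdmissible}, are Pache's.
Exponential coordinates and the convexity of lengths along them are already used
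by Berg\'e and Martinet \cite{LatticeFamily}, and the logarithm in
Lemma~\ref{lemNeighborhood} is a standard tool
(see, e.g., \cite[\S2.1]{Mehra} for the split orthogonal group).
Lemma~\ref{lemRigidity} is the usual compactness argument, which Pache also uses,
arranged so that one passage to the limit serves both parts of the theorem.
The minimal choice is analogous to the choice of a solution with as many
strict inequalities as possible in the theory of linear inequalities \cite{Tucker}.
What we believe to be new is to make this choice in the group, in terms of fixed vectors.

There is also the more general theory of Bavard (1997) \cite{Bavard},
in which the extreme points are the perfect and eutactic ones as soon as
a convexity hypothesis, Condition~(C), is satisfied.
This hypothesis follows from strict convexity (see the account in \cite{Gendulphe}),
and in other cases it is checked by means of curves with a term of second order
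(see \cite[\S3.2]{Meyer}), which resemble our composition of two deformations.
It cannot hold in every Voronoi space, since an extreme form
may fail to be eutactic (Paragraph~\ref{parSubset}).

\section{Voronoi spaces}\label{sectSpaces}

We fix here the vocabulary, which follows \cite[\S1]{Pache}.

\subsection{Conventions and notations}

Let $V\ne\{0\}$ be a real vector space of finite dimension.
We write $Q(x,y)$ for the symmetric bilinear form of a quadratic form $Q$,
so that $Q(x,x)=Q(x)$.
If $Q$ is positive definite, $H^*_Q$ is the adjoint of $H\in\End(V)$
with respect to it.
Sets of forms carry the topology of the vector space of all quadratic forms on~$V$.

The Lie algebra of a closed subgroup $\G$ of $\GL(V)$ is
\begin{equation*}
  \g=\{H\in\End(V)\mid \exp(tH)\in\G\ \text{for all $t\in\RR$}\}.
\end{equation*}
We use the \emph{closed subgroup theorem} in the following form
\cite[Theorems~3.20 and~3.42]{Hall}:
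$\g$ is a linear subspace of $\End(V)$, and it contains
\begin{equation*}
  \log p=-\sum_{k\ge1}\frac{(\id-p)^k}{k}
\end{equation*}
for every $p\in\G$ close enough to the identity.

\subsection{Voronoi space, Hermite function and extremality}

\begin{Definition}\label{defSpace}
  A \emph{Voronoi space} $(V,\Q,Z,\G)$ consists of a space $V$ as above,
  a connected manifold $\Q$ of positive definite quadratic forms on $V$,
  a closed discrete set $Z\subseteq V$ which spans $V$ and avoids~$0$,
  and a closed subgroup $\G$ of $\GL(V)$, such that:
  \begin{enumerate}[(i)]
    \item no two distinct elements of $\Q$ are proportional;
    \item $\G$ is stable under $g\mapsto g^*_Q$ for each $Q\in\Q$;
    \item $\Q=\{Q\circ g\mid g\in\G\}$ for each $Q\in\Q$.
  \end{enumerate}
\end{Definition}

Voronoi's own case is that of all forms of determinant~$1$ on $\RR^n$,
with $Z=\ZZ^n\smz$ and $\G=\SL(n,\RR)$.
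We shall use neither~(i) nor the connectedness of~$\Q$.

\begin{Definition}\label{defExtreme}
  The \emph{Hermite function} and the set of \emph{minimal vectors} are given,
  for $Q\in\Q$, by
  \begin{equation*}
    \gamma(Q)=\min_{x\in Z}Q(x),\qquad
    Q_{\min}=\{x\in Z\mid Q(x)=\gamma(Q)\}.
  \end{equation*}
  The local maxima of $\gamma$ on $\Q$ are the \emph{extreme} forms,
  and its strict local maxima are the \emph{strictly extreme} forms.
\end{Definition}

Bounded subsets of $Z$ are finite; hence the minimum is attained,
it is positive, and $Q_{\min}$ is finite.

\section{Voronoi's characterization of extremality}\label{sectCharacterization}

Throughout this section we fix a Voronoi space and one form $Q\in\Q$.
All adjoints are taken with respect to $Q$, and we put
\begin{equation*}
  m=\gamma(Q),\qquad \gp=\{H\in\g\mid H^*=H\}.
\end{equation*}
We say that $g\in\G$ \emph{lengthens} a vector $x$ when $Q(gx)>Q(x)$.

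\subsection{Neighborhood of a form}

For $H\in\gp$, the form $Q_H=Q\circ\exp(H/2)$ belongs to $\Q$,
and $Q_H(x)=Q(x,\exp(H)x)$.
We need three elementary facts.

\begin{Lemma}\label{lemNeighborhood}\
  \begin{enumerate}[(i)]
    \item Every $Q'\in\Q$ close enough to $Q$ can be written $Q'=Q_H$ with $H\in\gp$,
      in such a way that $H\to0$ when $Q'\to Q$.
    \item Every $Q'\in\Q$ close enough to $Q$ satisfies $Q'>m$ on $Z\setminus Q_{\min}$.
    \item Let $H\in\gp$ and $x\in V$ satisfy $Q(x,Hx)\ge0$, and let $t>0$.
      Then $\exp(tH)$ fixes $x$ if $Hx=0$, and lengthens $x$ otherwise.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  (i) Write $Q'=Q\circ g$ with $g\in\G$. Then $Q'(x,y)=Q(x,py)$,
  where $p=g^*g$ is a selfadjoint element of $\G$.
  This formula shows that $p\to\id$ when $Q'\to Q$. Take $H=\log p$.

  (ii) Since bounded subsets of $Z$ are finite, there is a $c>1$ such that
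  $Q\ge cm$ on $Z\setminus Q_{\min}$.
  For $Q'$ close to $Q$, we have $Q'>Q/c$ on $V\smz$.

  (iii) The case $Hx=0$ is clear. Otherwise, the function $f(t)=Q(\exp(tH)x)$
  satisfies $f'(0)=2Q(x,Hx)\ge0$ and $f''(t)=4Q(\exp(tH)Hx)>0$.
\end{proof}

\subsection{Eutaxy and perfection}

\begin{Definition}\label{defPerfection}
  For a nonempty finite set $X\subseteq V\smz$, the pair $(Q,X)$ is called
  \begin{enumerate}[(a)]
    \item \emph{eutactic} if, for each $H\in\gp$, the function $x\mapsto Q(x,Hx)$
      takes a negative value on $X$ as soon as it takes a positive one;
    \item \emph{weakly perfect} if, for $H\in\gp$ and $c\in\RR$, the relation
      $Q(x,Hx)=c\,Q(x)$ on $X$ forces $Hx=cx$ on $X$;
    \item \emph{perfect} if the same relation forces $H=c\,\id$.
  \end{enumerate}
  These words are applied to $Q$ itself when $X=Q_{\min}$.
\end{Definition}

In \cite[Definition~17]{Pache}, $H$ runs through $\g$, and the conclusions of
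(b) and~(c) bear on $(H+H^*)/2$. This amounts to the same:
$\g$ is stable under adjunction because $\G$ is,
so $(H+H^*)/2$ lies in $\gp$, and it defines the same function $Q(x,Hx)$ as~$H$.

\subsection{The characterization}

The statement below is \cite[Theorem~18]{Pache}.
Its first part contains the theorem of Voronoi on strict maxima,
and was known for orbits of lattices from \cite[Th\'eor\`eme~4.5]{LatticeFamily}.
For the second part, we know of no earlier proof other than that of Pache.

\begin{Theorem}[Pache]\label{thmVoronoi}
  For a form $Q$ of a Voronoi space, the following equivalences hold:
  \begin{enumerate}[(i)]
    \item $Q$ is strictly extreme $\iff$ $Q$ is perfect and eutactic;
    \item $Q$ is extreme $\iff$ $(Q,X)$ is weakly perfect and eutactic
      for some nonempty $X\subseteq Q_{\min}$.
  \end{enumerate}
\end{Theorem}

We prepare the proof with two lemmas, in which $X$ is a nonempty finite subset
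of $V\smz$. Let us call $H\in\gp$ \emph{admissible for $X$} when
$Q(x,Hx)\ge0$ for all $x\in X$.

\begin{Lemma}\label{lemAdmissible}
  The pair $(Q,X)$ is weakly perfect and eutactic if and only if
  every $H$ admissible for $X$ vanishes on $X$.
  It is perfect and eutactic if and only if every such $H$ is zero.
\end{Lemma}

\begin{proof}
  Eutaxy says exactly that $Q(x,Hx)=0$ on $X$ for every admissible $H$.
  Weak perfection, respectively perfection, applied with $c=0$,
  then gives the stated condition.
  Conversely, either condition implies eutaxy.
  Moreover, if $Q(x,Hx)=c\,Q(x)$ on $X$, then $H$ or $-H$ is admissible;
  so $H$ vanishes on $X$, respectively on $V$, and $c=0$.
\end{proof}

\begin{Lemma}\label{lemRigidity}
  Let $(Q,X)$ be weakly perfect and eutactic.
  If $H\in\gp$ is small enough and $Q_H\ge Q$ on $X$, then $H$ vanishes on $X$.
\end{Lemma}

\begin{proof}
  Suppose that $H_n\to0$ is a sequence of counterexamples.
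  The restrictions to $X$ of the elements of $\gp$ form a vector space
  of finite dimension. Choose a norm on it, and let $t_n>0$ be the norm of $H_n|_X$.
  Along a subsequence, $H_n|_X/t_n$ converges to $H|_X\ne0$ for some $H\in\gp$.
  Now $\exp(H_n)-\id=E_nH_n$, where $E_n=\sum_{k\ge0}H_n^k/(k+1)!$ tends to $\id$.
  Hence, for $x\in X$,
  \begin{equation*}
    0\le\frac{Q_{H_n}(x)-Q(x)}{t_n}
    =Q\Bigl(x,E_n\frac{H_nx}{t_n}\Bigr)\longrightarrow Q(x,Hx).
  \end{equation*}
  So $H$ is admissible for $X$ and does not vanish on $X$,
  contrary to Lemma~\ref{lemAdmissible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmVoronoi}]
  (i and ii, $\Leftarrow$)
  Let $X\subseteq Q_{\min}$ be such that $(Q,X)$ is weakly perfect and eutactic,
  and let $Q'\in\Q$ be close to $Q$, with $\gamma(Q')\ge m$.
  By Lemma~\ref{lemNeighborhood}(i), $Q'=Q_H$ with $H$ small,
  and by Lemma~\ref{lemRigidity}, $H$ vanishes on $X$.
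  Thus $Q'=m$ on $X$ and $\gamma(Q')=m$, which shows that $Q$ is extreme.
  If $Q$ is perfect and eutactic, we may take $X=Q_{\min}$;
  perfection then gives $H=0$, that is $Q'=Q$, and $Q$ is strictly extreme.

  \smallskip
  (i, $\Rightarrow$)
  Let $Q$ be strictly extreme, and let $H$ be admissible for $Q_{\min}$.
  By Lemma~\ref{lemNeighborhood}(ii) and~(iii), $\gamma(Q_{tH})\ge m$
  for all small $t>0$. Therefore $Q_{tH}=Q$, that is $\exp(tH)=\id$,
  for all small $t>0$. So $H=0$, and Lemma~\ref{lemAdmissible} applies.

  \smallskip
  (ii, $\Rightarrow$)
  Let $Q$ be extreme. By Lemma~\ref{lemNeighborhood}(ii), there is an open
  neighborhood $U$ of $\id$ in $\G$ of which no element lengthens
  all the vectors of $Q_{\min}$. Consider the set
  \begin{equation*}
    M=\{g\in U\mid\text{each $x\in Q_{\min}$ is either fixed or lengthened by $g$}\},
  \end{equation*}
  which contains $\id$. Choose $g\in M$ such that
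  \begin{equation*}
    X=\{x\in Q_{\min}\mid gx=x\}
  \end{equation*}
  has as few elements as possible. By the choice of $U$, the set $X$ is not empty.

  Let $H$ be admissible for $X$, and let $h=\exp(tH)\,g$.
  For $t>0$ small enough, $h$ lies in $U$ and, like $g$,
  lengthens the finitely many vectors of $Q_{\min}\setminus X$.
  For $x\in X$, we have $hx=\exp(tH)x$; by Lemma~\ref{lemNeighborhood}(iii),
  $h$ fixes $x$ if $Hx=0$, and lengthens it otherwise.
  Thus $h\in M$, and the minimal vectors fixed by $h$ are those $x\in X$ with $Hx=0$.
  By the choice of $g$, they exhaust $X$.
  So $H$ vanishes on $X$, and $(Q,X)$ is weakly perfect and eutactic
  by Lemma~\ref{lemAdmissible}.
\end{proof}

\subsection{More about the subset of minimal vectors}\label{parSubset}

One cannot always take $X=Q_{\min}$ in part~(ii).
Let $\G=\{\diag(1,a)\mid a>0\}$ act on $\RR^2$, let $Z=\ZZ^2\smz$,
and let $\Q$ consist of the forms $x_1^2+bx_2^2$ with $b>0$.
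The Hermite function is $\min(1,b)$.
The form with $b=1$ is extreme, but it is not eutactic,
as $H=\diag(0,1)$ shows; here $X=\{\pm e_1\}$ is a suitable subset.

In general, our construction identifies the minimal vectors which
cannot be lost without decreasing the Hermite function.

\begin{Proposition}\label{propLargest}
  Let $Q$ be extreme. There is a largest subset $X_0$ of $Q_{\min}$
  such that $(Q,X_0)$ is weakly perfect and eutactic.
  It is contained in $Q'_{\min}$ for every $Q'\in\Q$ close enough to $Q$
  with $\gamma(Q')=\gamma(Q)$, and it equals $Q'_{\min}$ for some such forms
  arbitrarily close to $Q$.
\end{Proposition}

\begin{proof}
  Let $X_0$ be the union of the finitely many $Y\subseteq Q_{\min}$
  such that $(Q,Y)$ is weakly perfect and eutactic.
  The first paragraph of the preceding proof, applied to each $Y$, gives
  $X_0\subseteq Q'_{\min}$ for all $Q'$ close to $Q$ with $\gamma(Q')=m$.
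  In the proof of (ii,~$\Rightarrow$), the neighborhood $U$ may be taken
  as small as we like. Then $Q'=Q\circ g$ is close to $Q$ and,
  by Lemma~\ref{lemNeighborhood}(ii), it satisfies $\gamma(Q')=m$ and $Q'_{\min}=X$.
  Hence $X_0\subseteq X$. As $X$ is one of the sets $Y$, we have $X_0=X$.
\end{proof}

\raggedright

\end{document}
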